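# One-dependent processes with infinite expected coding radius

Claude

*Autonomous unpublished manuscript*

Every stationary finitely dependent process on the integers is a finitary factor of an i.i.d. process. The known general constructions have a coding radius of infinite mean, and it has been asked whether this can always be avoided. This paper shows that it cannot, even for a finite alphabet. We construct a one-dependent process on six letters for which the radius $R$ of every coding satisfies $P(R>r)\ge c/(r(\log^* r)^2)$. Up to the iterated logarithm, this matches the upper bound valid for all one-dependent processes. The process is specified through the Möbius parameters of a chain graph model of multivariate regression type. In these coordinates the probabilities of individual long words can be lowered without affecting any independence constraint.

## 1. Introduction

A process $X=(X_i \mid i\in\mathbb Z)$ is $k$-dependent if its restrictions to any two sets at distance greater than $k$ are independent, and finitely dependent if this holds for some $k$. The obvious examples are the block factors, in which $X_i$ is a fixed function of i.i.d. variables in a bounded window around $i$. Not all stationary examples have this form [1, 2]. In particular, there are finitely dependent proper colorings [12], whereas no block factor is a proper coloring [13].

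A finitary factor allows the window to have a random, almost surely finite radius $R$. Smorodinsky [16] proved that every stationary finitely dependent process on $\mathbb Z$ with finitely many values is a finitary factor of an i.i.d. process. Spinka [17] extended this to general state spaces and transitive amenable graphs. The tail of $R$ measures how far a process is from being a block factor, and its moments are what applications to concentration inequalities require [3].

For one-dependent processes on $\mathbb Z$, a tail of order $1/r$ can always be achieved (Section 2), which just fails to give a finite mean. Much better codings are known in special cases: after a first coding of a one-dependent coloring with a power-law tail [9], finitely dependent colorings with exponential tails were found in [11]; see [10] for an overview. Spinka [17] asked whether some finitely dependent process on $\mathbb Z$ has no coding with finite expected radius. The lower bounds we know of say that $R$ cannot be bounded [2] or that its tail is at least the reciprocal of a tower function [13]. They do not exclude that exponential tails are always attainable.

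The main result of this paper answers the question. Corollary 13 gives a stationary one-dependent process with six values such that every coding, from any i.i.d. source, satisfies
$$
P(R>r)\ \ge\ \frac{2^{-21}}{r\,(\log^* r)^2},\qquad r\ge2. \tag{1.1}
$$
Here $\log^* r$ is the number of times $\log_2$ must be applied to $r$ to reach a value at most one. In particular, $E[R]=\infty$. The same bound holds on $\mathbb Z^d$. For unrestricted state spaces the iterated logarithm can be removed, so that the worst-case order is exactly $1/r$ (Corollary 14).

Our tool is the change of coordinates that Drton [5], extending [6], used to prove smoothness of discrete chain graph models of type IV. It attaches a parameter to each connected set, allows this parameter to depend on the parents of the set, and makes all independence constraints hold identically. Only positivity remains to be checked. For binary one-dependent processes, a related parametrization by run probabilities appears in [1].

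We use these coordinates (Section 3) to lower the probability of a sparse set of long words at every dyadic scale. With a finite alphabet, positivity limits the total size of the modifications that act on one site. We therefore arrange the scales in long generations within which the modifications almost exclude each other (Section 4). Positivity then follows by an induction of the kind used for the hard-core gas and the local lemma [14, 15]. The sets of words are chosen at random, so that no product measure of high entropy can avoid them (Section 5). This step adapts the argument of Chor and Goldreich [4] for independent weak sources. A coding with light tails would make most of the law a mixture of such product measures, which is impossible (Section 6). Bounding the weight of a local component in this way is familiar from the study of Bell inequalities [7]. Section 7 lists remaining questions.

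## 2. Finitary codings

### 2.1. The coding radius

Throughout, $[s,t]$ and $(s,t]$ denote intervals of integers, and all state spaces are standard Borel.

**Definition 1.** A *coding* of a stationary process $X$ consists of an i.i.d. process $U=(U_i\mid i\in\mathbb Z)$ and a measurable map that commutes with the shift and takes $U$ to a process with the law of $X$. We identify this process with $X$. The *coding radius* $R$ is the least $r\ge0$ for which the conditional distribution of $X_0$ given $U_{[-r,r]}$ is a point mass. The coding is *finitary* if $R<\infty$ almost surely.

The radius is often defined by requiring that all inputs that agree with $U$ on $[-r,r]$ yield the same value at the origin. That radius is almost surely at least $R$, so our lower bounds apply to it as well. The definitions on $\mathbb Z^d$ are analogous.

### 2.2. The general upper bound

The next fact is included for comparison with (1.1). It is not new; compare [9, 17].

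**Proposition 2.** *Every stationary one-dependent process on $\mathbb Z$ has a coding with $P(R>r)\le 2/(r+1)$.*

**Proof.** Let $U_i=(T_i,V_i)$ be uniform on the unit square. Let $J_i$ be the largest interval around $i$ on which $T$ does not exceed $T_i$; it is almost surely finite. By recursion on $|J_i|$, use $V_i$ to draw $X_i$ from its conditional distribution given the values on $J_i\setminus\{i\}$.

Condition on $T$. Each of the two parts of $J_i\setminus\{i\}$ is empty or of the form $J_l$, and the two parts are generated from disjoint sets of variables $V_l$. By induction and one-dependence they have the correct joint law, and hence so does $X_{J_i}$. Every finite set lies in some $J_i$, so we have obtained a coding. Finally, $R\le r$ unless $T_0$ is the maximum of $T$ on $[-r,0]$ or on $[0,r]$. □

## 3. Möbius parameters for one-dependent processes

Let $\mathcal A=\{0,1\}\times\{0,1,2\}$. We write a word $x\in\mathcal A^n$ as $x=(y,z)$ with $y\in\{0,1\}^n$ and $z\in\{0,1,2\}^n$. The subword on an interval $I$ is $x_I$, and $x_{<i}$ and $x_{>i}$ are the possibly empty subwords to the left and right of position $i$. For a finite set $S\subset\mathbb Z$, let $\mathcal C(S)$ be the family of inclusion-maximal intervals in $S$.

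**Definition 3.** A *system of Möbius parameters* is a real function $w$ on the non-empty words such that
$$
\sum_{z_i=0}^{2}w(x)=0 \tag{3.1}
$$
for every word $x$ and position $i$, all other entries being held fixed. Its *density* is
$$
f(x)=\sum_{S\subseteq[1,n]}\ \prod_{I\in\mathcal C(S)}w(x_I),\qquad x\in\mathcal A^n. \tag{3.2}
$$
The empty word has density one. For non-empty words we put $f^\circ(x)=f(x)-w(x)$.

The number $f^\circ(x)$ involves only parameters of words shorter than $x$. Sorting the sets $S$ in (3.2) by the member of $\mathcal C(S)$ that contains a given position $i$, if any, we obtain
$$
f(x)=f(x_{<i})f(x_{>i})+\sum_{1\le s\le i\le t\le n}f(x_{<s-1})\,w(x_{[s,t]})\,f(x_{>t+1}). \tag{3.3}
$$
Omitting the term with $[s,t]=[1,n]$ gives $f^\circ(x)$.

**Lemma 4.** *If $f\ge0$, then there is a stationary one-dependent process $X=(Y,Z)$ with*
$$
P(X_{[1,n]}=x)=6^{-n}f(x),\qquad x\in\mathcal A^n,\ n\ge1.
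$$
*The variables $Y_i$ are independent and uniform on $\{0,1\}$.*

**Proof.** In each term of the sum in (3.3), only the factor $w$ depends on $z_i$. Hence, by (3.1),
$$
\sum_{z_i}f(x)=3f(x_{<i})f(x_{>i}). \tag{3.4}
$$
Put $p(x)=6^{-n}f(x)$. Summing (3.4) over $y_i$ gives $\sum_{x_i}p(x)=p(x_{<i})p(x_{>i})$. The cases $i=1$ and $i=n$ show that the numbers $p(x)$ are the cylinder probabilities of a stationary process.

Repeated use of the same identity shows that the margin on a finite set $S$ is $\prod_{I\in\mathcal C(S)}p(x_I)$. If $S$ and $S'$ are at distance greater than one, then $\mathcal C(S\cup S')=\mathcal C(S)\cup\mathcal C(S')$, which yields one-dependence. Finally, (3.4) implies $\sum_zf(y,z)=3^n$, so $Y_{[1,n]}$ is uniform. □

Consider the chain graph with edges $Y_i\to Z_i$ and $Z_i-Z_{i+1}$. Theorem 8 in [5] describes its type IV model by two properties of the Möbius parameters: they factor over maximal connected sets, and they depend only on the parents of these sets. Formula (3.2) has the same two properties, with centered contrasts in place of the indicators of non-baseline states used in [5].

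**Example 5.** Fix $\zeta\in\{0,1,2\}^n$ and let $d$ denote Hamming distance. The function $z\mapsto(-1/2)^{d(z,\zeta)}$ satisfies (3.1), because $1-\frac12-\frac12=0$. This remains true after multiplication by an arbitrary function of $y$, and $\zeta$ may depend on $y$. Such a parameter has its largest effect at the single word $\zeta$, and the effect decays geometrically away from it. This decay is the reason for giving $z_i$ three values. With two values, the only solutions of (3.1) for fixed $y$ would be multiples of the parity of $z$.

## 4. A family of processes on six letters

### 4.1. Flags and active words

A *scale* is a power of two $m\ge2^8$. Define
$$
m_1=2^8,\qquad m_{j+1}=2^{m_j/4},
$$
and say that $m$ belongs to *generation* $j$ if $m_j\le m<m_{j+1}$. Fix numbers $\varepsilon_j\ge 0$ such that
$$
\sum_{j\ge1}\varepsilon_j\le\frac1{25},\qquad\text{and for each } j,\quad \varepsilon_j=0\ \text{ or }\ \varepsilon_j\ge\frac1{50j^2}. \tag{4.1}
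$$
The main case is $\varepsilon_j=1/(50j^2)$.

Suppose that for every scale $m$ we are given a set and a map
$$
F_m\subseteq\{0,1\}^{8m},\qquad \zeta_m:\{0,1\}^{16m}\to\{0,1,2\}^{16m}.
$$
We call the elements of $F_m$ the *flags* of scale $m$, and $\zeta_m(y)$ the *target* of $y$. In this section they are arbitrary.

**Definition 6.** Let $m$ be a scale of generation $j$. A word $y\in\{0,1\}^{16m}$ is *active* if

(i) its left and right halves both lie in $F_m$, and

(ii) these two halves are the only intervals $I\subseteq[1,16m]$ for which $y_I$ is a flag of a scale $m'$ with $m_j\le m'\le m$.

In that case we put $a(y)=\varepsilon_j$. For all other binary words, of any length, $a(y)=0$.

**Lemma 7.** *For every binary word $y$ and position $i$,*
$$
\sum_{I\ni i}a(y_I)\le\frac2{25},
$$
*where the sum is over the intervals of positions that contain $i$.*

**Proof.** Fix a generation. Consider the intervals $I$ such that $y_I$ is an active word of this generation and $i$ lies in the left half of $I$. If there are any, let $J$ be one with the largest right endpoint.

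The right half of any such $I$ lies strictly to the right of $i$, and is thus a proper subinterval of $J$. It carries a flag of the given generation. Since scales are powers of two, the scale of this flag is at most that of $J$. By Definition 6(ii), the right half of $I$ is one of the halves of $J$. It does not contain $i$, so it is the right half of $J$, and $I=J$.

By symmetry, there is also at most one active interval of the generation that has $i$ in its right half. Generation $j$ therefore contributes at most $2\varepsilon_j$, and (4.1) completes the proof. □

### 4.2. Positivity

We define Möbius parameters by recursion on the length. For words of length $16m$, with $m$ a scale, let
$$
w(y,z)=-a(y)\,f^\circ\bigl(y,\zeta_m(y)\bigr)\,(-1/2)^{d(z,\zeta_m(y))}. \tag{4.2}
$$
For all other lengths let $w=0$. By Example 5, condition (3.1) holds.

**Proposition 8.** *For the parameters (4.2), $f$ is positive, and for every word $x$ and position $i$,*
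$$
\frac78\le\frac{f(x)}{f(x_{<i})f(x_{>i})}\le\frac98,\qquad
\frac78\le\frac{f^\circ(x)}{f(x_{<i})f(x_{>i})}\le\frac98. \tag{4.3}
$$

**Proof.** We prove the claims by induction on the length $n$, together with
$$
|w(y,z)|\le a(y)f^\circ(y,z). \tag{4.4}
$$
Assume that they hold for all shorter words. Let $x\in\mathcal A^n$, and let $[s,t]\ne[1,n]$ contain $i$. By (4.4) and (4.3),
$$
|w(x_{[s,t]})|\le\tfrac98\,a(y_{[s,t]})\,f(x_{[s,i-1]})f(x_{[i+1,t]}).
$$
Moreover,
$$
f(x_{<s-1})f(x_{[s,i-1]})\le\tfrac87f(x_{<i}).
$$
This is trivial for $s=1$, and otherwise it is (4.3) for the word $x_{<i}$ and position $s-1$. The analogous bound holds to the right of $i$. Since $\frac98(\frac87)^2<\frac32$,
$$
f(x_{<s-1})\,|w(x_{[s,t]})|\,f(x_{>t+1})\le\tfrac32\,a(y_{[s,t]})\,f(x_{<i})f(x_{>i}). \tag{4.5}
$$
As $\frac32\cdot\frac2{25}<\frac18$, the expansion (3.3) and Lemma 7 give the bounds on $f^\circ$ in (4.3) for all words of length $n$.

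The denominator in (4.3) does not depend on $x_i$. Thus, changing one letter changes $f^\circ$ by a factor of at most $9/7<2$. If $n=16m$, it follows that
$$
f^\circ\bigl(y,\zeta_m(y)\bigr)\le2^{d(z,\zeta_m(y))}f^\circ(y,z),
$$
which proves (4.4) at length $n$. For other lengths (4.4) is trivial. Consequently, (4.5) also holds for $[s,t]=[1,n]$. Applying Lemma 7 to the full sum in (3.3) now gives the bounds on $f$, and in particular its positivity. □

By Lemma 4, every choice of flags and targets defines a stationary one-dependent process $X$. Iterating (4.3) gives
$$
P(X_{[1,n]}=x)\le(9/8)^n\,6^{-n},\qquad x\in\mathcal A^n. \tag{4.6}
$$

## 5. Choice of flags and targets

For a scale $m$, let $n=16m$ and
$$
\rho_m=2^{-m/2},\qquad \beta_m=\rho_m^2\,3^{-n},\qquad
H_m=\{(y,\zeta_m(y))\mid y\in F_m\times F_m\}\subset\mathcal A^n.
$$
The set $F_m$ will contain a proportion of about $\rho_m$ of the words of its length. The uniform measure of $H_m$ is then about $\beta_m$. We will arrange that product measures of high entropy give $H_m$ nearly this much mass, whereas $X$ gives it noticeably less.

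We cut words into consecutive blocks of length $m$, and write $x^k$ or $y^k$ for the $k$th block.

**Definition 9.** The pair $(F_m,\zeta_m)$ is *balanced* if the following two conditions hold.

(i) For all functions $h_1,\dots,h_8$ on $\{0,1\}^m$ with values between zero and one,
$$
\Bigl|2^{-8m}\sum_{y\in\{0,1\}^{8m}}\bigl(1_{F_m}(y)-\rho_m\bigr)\prod_{k=1}^8h_k(y^k)\Bigr|\le2^{-3m}.
$$

(ii) For all functions $g_1,\dots,g_{16}$ on $\mathcal A^m$ with values between zero and one, the product $g(x)=\prod_kg_k(x^k)$ satisfies
$$
\Bigl|2^{-n}\sum_{y\in F_m\times F_m}\Bigl(g(y,\zeta_m(y))-3^{-n}\sum_zg(y,z)\Bigr)\Bigr|\le2^{-6m}.
$$

Taking all $h_k=1$ in (i) shows that the proportion of words that are flags is at most $2\rho_m$. In what follows, $|\mu|$ is the total mass of a measure $\mu$.

**Lemma 10.** *Let $(F_m,\zeta_m)$ be balanced. Let $\mu_1,\dots,\mu_{16}$ be non-negative measures on $\mathcal A^m$ with $|\mu_k|\le1$ and*
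$$
\mu_k(u)\le2^{m/4}\,6^{-m},\qquad u\in\mathcal A^m. \tag{5.3}
$$
*Then their product $\mu$ satisfies $\mu(H_m)\ge\beta_m(|\mu|-3\rho_m)$.*

**Proof.** Write $\rho=\rho_m$. Let $\nu$ and $\nu'$ be the $y$-margins of $\mu_1\otimes\dots\otimes\mu_8$ and $\mu_9\otimes\dots\otimes\mu_{16}$. Definition 9(ii) with $g_k=2^{-m/4}6^m\mu_k$ gives
$$
\bigl|3^n\mu(H_m)-\nu(F_m)\nu'(F_m)\bigr|\le2^{4m}2^{-6m}=\rho^4.
$$
The $y$-margin of $\mu_k$ is bounded by $2^{m/4}2^{-m}$. Dividing it by this bound and applying Definition 9(i), we find
$$
\bigl|\nu(F_m)-\rho|\nu|\bigr|\le2^{2m}2^{-3m}=\rho^2,
$$
and similarly for $\nu'$. Since $|\nu|,|\nu'|\le1$ and $|\nu||\nu'|=|\mu|$,
$$
3^n\mu(H_m)\ge\rho^2(|\nu|-\rho)_+(|\nu'|-\rho)_+-\rho^4\ge\rho^2(|\mu|-3\rho).\qquad\square
$$

**Proposition 11.** *The flags and targets can be chosen such that, for every scale $m$ of a generation $j$ with $\varepsilon_j>0$, the pair $(F_m,\zeta_m)$ is balanced and*
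$$
P(X_{[1,16m]}\in H_m)\le(1-\varepsilon_j/4)\,\beta_m. \tag{5.4}
$$

**Proof.** The probability in (5.4) depends only on the choices at scales up to $m$, so we may treat the scales in increasing order. If $\varepsilon_j=0$, any choice will do. Otherwise write $\varepsilon=\varepsilon_j$, $\rho=\rho_m$ and $\beta=\beta_m$. From $m_j\ge256j$, (4.1) and $n\le8m_{j+1}$, we get
$$
\rho\le\varepsilon/100,\qquad n\rho\le n\rho_{m_j}\le8\cdot2^{-m_j/4}\le2^{-61}. \tag{5.5}
$$
Put each word of length $8m$ into $F_m$ with probability $\rho$, and choose each $\zeta_m(y)$ uniformly, all independently. We write $\Pr$ for probabilities with respect to these choices.

*Balance.* The expressions inside the absolute values in Definition 9 are linear in each $h_k$ or $g_k$. It therefore suffices to check indicator functions, for which there are $2^{8\cdot2^m}$ choices in (i) and $2^{16\cdot6^m}$ in (ii).

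By Hoeffding's inequality [8], an average of $N$ independent centered variables, each confined to an interval of length one, exceeds $\eta$ in absolute value with probability at most $2e^{-2N\eta^2}$. We apply this to (i) with $N=2^{8m}$, and to (ii), conditionally on $F_m$, with $N=2^{16m}$. This gives
$$
\Pr(\text{not balanced})\le2^{1+8\cdot2^m}e^{-2\cdot4^m}+2^{1+16\cdot6^m}e^{-2\cdot16^m}\le\rho. \tag{5.6}
$$

*The deficit.* Let $Q(x)=6^{-n}f^\circ(x)$ for $x\in\mathcal A^n$. By Proposition 8, Lemma 4 and (3.1), $Q$ is a probability distribution under which $y$ is uniform. It does not depend on the choices at scale $m$. For $x=(y,z)\in H_m$, (4.2) gives $w(x)=-a(y)f^\circ(x)$. The probability in (5.4) is therefore
$$
W=\sum_{x=(y,z)}Q(x)\,1_{H_m}(x)\,\bigl(1-a(y)\bigr).
$$
We bound the expectation of $W$ under $\Pr$.

Call $y$ *repetitive* if two of its subwords of length $8m$ at different positions are equal. Two given subwords of this kind, overlapping or not, agree with $Q$-probability $2^{-8m}$. For every $x$ we have $\Pr(x\in H_m)\le3^{-n}=2^m\beta$. Hence, repetitive words contribute at most $n^22^{-7m}\beta\le\rho\beta$ to the expectation.

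Call $y$ *clean* if it is not repetitive and contains no flag of a scale $m'$ with $m_j\le m'<m$. The pairs already chosen at these scales are balanced. The $Q$-probability that such a flag occurs is thus at most $2n\sum_{m'}\rho_{m'}\le4n\rho_{m_j}$. By (5.5), the clean words have $Q$-probability at least $3/4$.

If $y$ is not repetitive, then its $8m+1$ subwords of length $8m$ belong to $F_m$ independently, and $\Pr(x\in H_m)=\beta$. If $y$ is clean, then moreover
$$
\Pr(y\text{ is active}\mid x\in H_m)=(1-\rho)^{8m-1}\ge1-n\rho\ge2/3.
$$
Altogether, the expectation of $W$ is at most
$$
\beta\bigl(\rho+1-\tfrac34\cdot\tfrac23\,\varepsilon\bigr)\le\beta(1-0.49\,\varepsilon).
$$
Since $W\ge0$, Markov's inequality yields
$$
\Pr\bigl(W>(1-\varepsilon/4)\beta\bigr)\le\frac{1-0.49\,\varepsilon}{1-0.25\,\varepsilon}\le1-0.24\,\varepsilon.
$$
By (5.5), the sum of this bound and (5.6) is less than one. Some choice therefore has both required properties. □

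## 6. Lower bounds for the coding radius

From now on, $X$ is the process determined by the choices in Proposition 11.

**Theorem 12.** *For every coding of $X$ and every scale $m$ of generation $j$,*
$$
P(R>m/256)\ge\frac{\varepsilon_j}{80\,m}.
$$

**Proof.** We may assume $\varepsilon_j>0$. Let $r=m/256$ and $n=16m$. Define $\tilde X_i=b$ if $P(X_i=b\mid U_{[i-r,i+r]})=1$ for a letter $b\in\mathcal A$, and $\tilde X_i=\ast$ if there is no such letter. Then $\tilde X_i$ is a function of $U_{[i-r,i+r]}$, it almost surely equals $X_i$ or $\ast$, and $P(\tilde X_i=\ast)=P(R>r)$.

Consider the blocks $B_k=((k-1)m,km]$, $1\le k\le16$, and the set
$$
D=\bigcup_{k=0}^{16}(km-r,km+r].
$$
The word $\tilde X_{B_k}$ is a function of $U_D$ and $U_{B_k\setminus D}$. The sixteen words are therefore conditionally independent given $U_D$. Define the random measures
$$
\mu_k(u)=P(\tilde X_{B_k}=u\mid U_D),\qquad u\in\mathcal A^m,
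$$
and let $\mu$ be their product. Since $\ast\notin\mathcal A$, we have $|\mu_k|\le 1$ and
$$
E|\mu|=P(\tilde X_i\ne\ast\text{ for all }i\in[1,n])\ge1-nP(R>r). \tag{6.1}
$$

Next, we verify the hypothesis of Lemma 10. The interval $C_k=((k-1)m+2r,km-2r]$ has $m-4r$ sites, and their windows do not meet $D$. Hence, $\tilde X_{C_k}$ is independent of $U_D$. Let $u'$ be the part of $u$ that corresponds to $C_k$. By (4.6), almost surely,
$$
\mu_k(u)\le P(\tilde X_{C_k}=u')\le P(X_{C_k}=u')\le\bigl(\tfrac98\cdot6^{1/64}\bigr)^m6^{-m}\le2^{m/4}6^{-m}, \tag{6.2}
$$
because $\frac98\cdot6^{1/64}<1.16<2^{1/4}$.

Lemma 10 and (6.1) now give
$$
P(X_{[1,n]}\in H_m)\ge P(\tilde X_{[1,n]}\in H_m)=E[\mu(H_m)]\ge\beta_m\bigl(1-nP(R>r)-3\rho_m\bigr).
$$
Comparing with (5.4) and using (5.5), we obtain $nP(R>r)\ge\varepsilon_j/4-3\rho_m\ge\varepsilon_j/5$. □

**Corollary 13.** *For every $d\ge1$, there is a stationary one-dependent process on $\mathbb Z^d$ with six values such that every coding satisfies (1.1). In particular, no coding has finite expected radius.*

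**Proof.** Let $d=1$ and take $\varepsilon_j=1/(50j^2)$. Given $r\ge2$, let $m$ be the least scale with $m\ge256r$, and let $j$ be its generation. Then $m<512r$, and Theorem 12 gives
$$
P(R>r)\ge\frac{\varepsilon_j}{80\cdot512\,r}\ge\frac{2^{-21}}{rj^2}. \tag{6.3}
$$
The numbers $t_l=m_l/8$ satisfy $t_1=32$ and $t_{l+1}\ge2^{t_l}$, so $\log^*t_j\ge j+3$. On the other hand, $t_j<64r\le2^{2^{2^r}}$, so $\log^*t_j\le\log^*r+3$. Hence $j\le\log^*r$, which proves (1.1). The right-hand side of (1.1) is not summable, so $E[R]=\infty$.

For $d>1$, place independent copies of $X$ on the lines parallel to the first axis. The resulting process is stationary and one-dependent. Given a coding of it, combine all input variables with first coordinate $i$ into a single variable $U_i$. This yields a coding of the copy of $X$ on the first axis, whose radius is no larger than the original one. □

**Corollary 14.** *There is a stationary one-dependent process on $\mathbb Z$ with values in $\mathcal A^{\mathbb N}$ such that every coding satisfies $P(R>r)\ge2^{-21}/r$ for all $r\ge1$. Thus, Proposition 2 is optimal up to the constant.*

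**Proof.** Let $X^{(j)}$ be the process obtained with $\varepsilon_j=1/50$ and $\varepsilon_l=0$ for $l\ne j$. Take these processes to be independent, and combine them into one process with values in $\mathcal A^{\mathbb N}$. A coding of the combined process gives a coding of each $X^{(j)}$ with no larger radius. Given $r$, choose $m$ and $j$ as in the previous proof and apply Theorem 12 to $X^{(j)}$. □

The same comparison also restricts hidden Markov representations.

**Corollary 15.** *The process on $\mathbb Z$ from Corollary 13 is not of the form $X_i=h(M_i)$, where $M$ is a stationary countable-state Markov chain and $M_0$ has finite entropy.*

**Proof.** Suppose it is. Given $M_0,M_m,\dots,M_{16m}$, the words $X_{B_k}$ are independent, and the law of $X_{B_k}$ depends only on $(M_{(k-1)m},M_{km})$. Let $\pi_k$ be the probability of the observed value of this pair. By (4.6), the conditional law of $X_{B_k}$ is bounded by $(9/8)^m6^{-m}/\pi_k$. As in (6.2), it satisfies the hypothesis of Lemma 10 when $\pi_k\ge6^{-m/64}$.

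The expectation of $-\log\pi_k$ is at most twice the entropy of $M_0$. By Markov's inequality, all sixteen conditional laws satisfy the hypothesis with probability $1-O(1/m)$. Lemma 10 and (5.4) then imply $\varepsilon_j=O(1/m)$. This is false for $m=m_j$ and large $j$. □

## 7. Discussion

Finite dependence guarantees a finitary coding, but not one with finite expected radius. Restricting to a finite alphabet does not help, and neither does a positivity assumption. Indeed, by (4.3), the conditional probability of any letter of our process, given the rest of any finite window, lies between $7/48$ and $9/48$. The obstruction consists of small relative changes in the probabilities of exponentially rare events. The Möbius coordinates allow these changes to be made one scale at a time while one-dependence holds exactly.

Two questions remain open. First, for finite alphabets there is a gap of order $(\log^*r)^2$ between (1.1) and Proposition 2. Other sequences in (4.1) narrow it, but our proof of positivity needs $\sum_j\varepsilon_j<\infty$. We do not know whether every finitely dependent process on $\mathbb Z$ with finitely many values has a coding with $P(R>r)=o(1/r)$. Second, we have not determined the least number of letters for which a one-dependent example exists. The binary case is of particular interest, because each interval then carries a single Möbius parameter and the localized modifications of Example 5 are not available.
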